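# The holonomy of the Procesi bundle on the Hilbert scheme of points in $\mathbb C^2$ and on its $\Gamma$-fixed components

Claude

*Autonomous unpublished manuscript*

## Abstract

We equip Haiman's Procesi bundle with a connection whose curvature has type $(1,1)$ for every complex structure of the hyperkähler Hilbert scheme of $n$ points in the plane, and we compute its holonomy group. The Lie algebra of this group is generated by the elements $\sqrt{-1}(1-s)$, for $s$ a transposition. As a corollary, we decompose all tensor products of summands of the Procesi bundle into indecomposable algebraic vector bundles. For $\Gamma$ a finite subgroup of $\mathrm{SU}(2)$, we show that the closure of the holonomy group over a component of the $\Gamma$-fixed locus is generated by a wreath product, an explicit circle, and the holonomy over the two-dimensional component with the same core. This lifts the reduction theorem of Bellamy and Paegelow from the fibers to the bundle.

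## 1. Introduction

Let $\mathscr P^n$ be the Procesi bundle on the Hilbert scheme $\mathcal H_n$ of $n$ points in $\mathbb C^2$ [Ha]. Bellamy and Paegelow [BP] proved that its fibers over a component of $\mathcal H_n^\Gamma$ are induced from a fiber over an isolated $\Gamma$-fixed point of a smaller Hilbert scheme. The fibers do not tell us how the bundle splits, or which relations hold between its summands. This question already arises for trivial $\Gamma$. Over the locus of distinct points, $\mathscr P^n$ is flat with monodromy $\mathfrak S_n$, so tensor products of its summands split according to the Kronecker coefficients. Which of these splittings extend to $\mathcal H_n$?

We answer this question by computing a holonomy group. The model is the tautological bundle on the resolution of a Kleinian singularity, which carries an instanton by the work of Kronheimer [Kr], Kronheimer–Nakajima [KN] and Gocho–Nakajima [GN].

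### 1.1 The Hilbert scheme as a hyperkähler manifold

By [Na, Chapter 3], $\mathcal H_n$ is a hyperkähler quotient. Its points are the $\mathrm U(n)$-orbits of triples $(b_1,b_2,v)$, consisting of two $n\times n$ matrices and a vector, with
$$[b_1,b_2]=0,\qquad [b_1,b_1^*]+[b_2,b_2^*]+vv^*=1. \tag{1}$$
Write $\mathbf I$ for the usual complex structure. For a complex structure $\mathbf J$ anticommuting with $\mathbf I$, the map
$$(b_1,b_2,v)\mapsto \tfrac1{\sqrt2}(b_1+b_2^*,\ b_2-b_1^*) \tag{2}$$
is a biholomorphism onto the Calogero–Moser space $\mathcal C_n=\{(X,Y)\mid \operatorname{rk}(2[X,Y]+1)=1\}/\mathrm{GL}_n$; see [Wi, §8]. A unitary connection is *hyperholomorphic* if its curvature has type $(1,1)$ for all the complex structures of the hyperkähler family.

The group $\mathrm{SU}(2)$ preserves the hyperkähler structure. Fix a finite subgroup $\Gamma$ of order $\ell$; each finite subgroup of $\mathrm{SL}_2(\mathbb C)$ is conjugate to such a group. We recall from [BP, §§2–3] that a component of $\mathcal H_n^\Gamma$ is determined by the $\Gamma$-module $\mathbb C[x,y]/I$, and that it has the following form. There is an isolated fixed point $I_0\in\mathcal H_g^\Gamma$, supported at the origin, which we call the core. One has $n=g+r\ell$, and the component is the closure $X_r$ of the set $X_r^\circ$ of ideals
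$$I(p)=I_0\cap I(\Gamma p_1)\cap\dots\cap I(\Gamma p_r),\qquad p\in U_r .$$
Here $U_r\subset(\mathbb C^2)^r$ is the locus where $\Gamma_r=\Gamma\wr\mathfrak S_r$ acts freely. If $\Gamma$ is trivial, then $g=0$ and $X_r=\mathcal H_r$.

### 1.2 The Procesi bundle

Each fiber $\mathscr P^n_{|I}$ is a quotient ring of $S=\mathbb C[x_1,y_1,\dots,x_n,y_n]$. Let $T\in\mathbb C\mathfrak S_n$ be the sum of the transpositions. In Proposition 2.5 we show that $\mathscr P^n_{|I}$ has a unique $\mathfrak S_n$-invariant Hermitian metric such that
$$|1|^2=n!,\qquad \sum_{i=1}^n\big([x_i^*,x_i]+[y_i^*,y_i]\big)=2T, \tag{3}$$
and that the Chern connection of this metric is hyperholomorphic. Holonomy always refers to this connection.

The module in the reduction theorem of [BP] is
$$F_r=\mathbb C\mathfrak S_n\otimes_{\mathbb C\mathfrak S_g}\mathscr P^g_{|I_0}.$$
Label the last $r\ell$ letters by the pairs $(j,\gamma)$, with $1\le j\le r$ and $\gamma\in\Gamma$. Their permutations act on $F_r$ by right multiplication. Those commuting with left multiplication by $\Gamma$ on the labels form a copy of $\Gamma_r$. For $r\ge2$, let $s_\gamma$ be the transposition of $(1,\gamma)$ and $(2,\gamma)$, and define the circle
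$$C=\Big\{\prod_{\gamma\in\Gamma}\Big(\frac{1+s_\gamma}2+z\,\frac{1-s_\gamma}2\Big)\ \Big|\ |z|=1\Big\}\subset \mathrm U(F_r).$$
Since $F_r$ is induced from $F_1$, every $\mathfrak S_{g+\ell}$-equivariant automorphism of $F_1$ also acts on $F_r$.

**Theorem.** *There are canonical compact subgroups $K_r\subset\mathrm U(F_r)$, commuting with $\mathfrak S_n$, with the following properties.*

1. *For each $I\in X_r$, an $\mathfrak S_n$-equivariant isometry $\mathscr P^n_{|I}\to F_r$ carries the closure of the holonomy group of $\mathscr P^n|_{X_r}$ onto $K_r$.*
2. *For $r\geq 2$, the group $K_r$ is the closed subgroup generated by $\Gamma_r$, $K_1$ and $C$.*

For trivial $\Gamma$ the group $K_1$ is trivial, and the answer is completely explicit. For other $\Gamma$, we characterize $K_1$ by an extension condition across the exceptional curves of the surface $X_1$. We do not compute it in closed form in general.

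### 1.3 Consequences for tensor products

Write $\mathscr P^n=\bigoplus_{\lambda\vdash n}V_\lambda\otimes\mathscr P_\lambda$, where $V_\lambda$ is the irreducible $\mathfrak S_n$-module of dimension $f^\lambda$. Marin [Ma] determined the Lie algebra generated by the transpositions. With his result, the theorem gives the following.

**Corollary.** *Let $n\ge3$. The holonomy group $K$ of $\mathscr P^n$ over $\mathcal H_n$ is compact and connected, and*
$$\operatorname{Lie}(K)\otimes\mathbb C\simeq\mathfrak{gl}_{n-1}\times\prod_{\{\lambda,\lambda'\},\ \lambda\ne\lambda'}\mathfrak{sl}(V_\lambda)\times\prod_{\lambda=\lambda'}\mathfrak{osp}(V_\lambda),$$
*where $\lambda$ runs over the partitions of $n$ that are not hooks. The algebraic vector bundles attached to the irreducible representations of $K$ are indecomposable and pairwise non-isomorphic. In particular, $\mathscr P_\lambda\otimes\mathscr P_\mu$ is indecomposable whenever $\lambda$ is not a hook and $\mu\notin\{\lambda,\lambda'\}$.*

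Here $\lambda'$ is the conjugate partition, and $\mathfrak{osp}(V_\lambda)$ is the orthogonal or symplectic Lie algebra of the $\mathfrak S_n$-equivariant form $V_\lambda\otimes V_\lambda\to\mathrm{sgn}$.

### 1.4 Notation

For a Hermitian space or bundle $E$, put $E^{a,b}=E^{\otimes a}\otimes(E^*)^{\otimes b}$. The metric gives an antilinear map $t\mapsto t^*$ from $E^{a,b}$ to its dual $E^{b,a}$. An induced module carries the metric for which it is the orthogonal sum of the translates of the inducing module. Unless stated otherwise, $\|P\|^2=\operatorname{tr}(P^*P)$. The Hilbert–Chow morphism is denoted by $\sigma_n$.

Section 2 constructs the connection. Section 3 proves the theorem, in the more precise form of Theorem 3.2. Section 4 treats trivial $\Gamma$ and proves the corollary.

## 2. Calogero–Moser space and the connection

Let $R=\mathbb C\mathfrak S_n$, with the group elements as orthonormal basis, and let $e=\sum_w w$. Let $U$ be the group of $\mathfrak S_n$-equivariant unitary automorphisms of $R$ fixing $e$. Let $\mathcal N$ be the space of tuples $A=(X_i,Y_i)_{1\le i\le n}$ of endomorphisms of $R$ such that $wX_iw^{-1}=X_{w(i)}$ and $wY_iw^{-1}=Y_{w(i)}$. It is a quaternionic vector space, and the moment maps for $U$ are, up to constants,
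$$\mu_{\mathbb C}(A)=\sum_i[X_i,Y_i],\qquad \mu(A)=\sum_i\big([X_i^*,X_i]+[Y_i^*,Y_i]\big).$$
Put $\kappa_{ij}=-(i\,j)$ for $i\neq j$, and $\kappa_{ii}=\sum_{j\ne i}(i\,j)$.

**Definition 2.1.** A tuple $A\in\mathcal N$ *has parameter* $c\in\mathbb C$ if
$$[X_i,X_j]=[Y_i,Y_j]=0,\qquad [X_i,Y_j]=c\,\kappa_{ij}\qquad\text{for all } i,j.$$
Let $\mathcal Y$ be the set of tuples of parameter $0$ with $\mu(A)=2T$.

These are the relations of the rational Cherednik algebra $H_{0,c}$. For $c=1/2$ we use the following results of Etingof and Ginzburg [EG, Theorems 1.7, 1.24 and 11.16]. Every simple $H_{0,c}$-module is isomorphic to $R$ as an $\mathfrak S_n$-module. Restricting $(X_1,Y_1)$ to the invariants of the stabilizer $\mathfrak S_{n-1}$ of $1$ gives a bijection from the simple modules to $\mathcal C_n$. Finally, the simple modules are the fibers of an algebraic vector bundle of $H_{0,c}$-modules on $\mathcal C_n$.

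For $\zeta\in\mathbb C$, put $A(\zeta)=(X_i+\zeta Y_i^*,\ Y_i-\zeta X_i^*)$.

**Lemma 2.2.** *If $A$ has parameter $c$ and $\mu(A)=2aT$ with $a\in\mathbb R$, then $A(\zeta)$ has parameter $c+a\zeta-\bar c\zeta^2$ for every $\zeta$.*

*Proof.* Only the terms linear in $\zeta$ need an argument. Write $m_{PQ}=[P^*,Q]$ and
$$M_{ij}=m_{X_jX_i}+m_{Y_iY_j},\qquad N_{ij}=m_{Y_iX_j}-m_{Y_jX_i}.$$
We must show that $M_{ij}=a\kappa_{ij}$ and $N_{ij}=0$. The Jacobi identity gives
$$\operatorname{tr}(m_{PQ}m_{P'Q'})=\operatorname{tr}(m_{PQ'}m_{P'Q})-\operatorname{tr}([P',P]^*[Q',Q]).$$
Put $\mu_X=\sum m_{X_iX_i}$, $\mu_Y=\sum m_{Y_iY_i}$ and $\tau=\sum_{i,j}\operatorname{tr}(m_{X_jY_i}m_{Y_jX_i})$. Since the $X_i$ commute with each other, and so do the $Y_i$, we obtain
$$\sum\|M_{ij}\|^2=\|\mu_X\|^2+\|\mu_Y\|^2+2\tau-2\|\mu_{\mathbb C}(A)\|^2,$$
$$\sum\|N_{ij}\|^2=2\operatorname{tr}(\mu_X\mu_Y)-2\tau+2\sum\|[X_i,Y_j]\|^2 .$$
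On the regular representation, $\sum\|\kappa_{ij}\|^2=4\binom n2 n!=\|2T\|^2$. The last terms therefore cancel when we add, and
$$\sum\|M_{ij}\|^2+\sum\|N_{ij}\|^2=\|\mu(A)\|^2=a^2\|2T\|^2 .$$

Extend $X$, $Y$ linearly and $M$ bilinearly to $\mathbb R^n$, and let $\alpha_s$ be a root of the transposition $s$. If $u\perp\alpha_s$, then $X(u)$ and $Y(u)$ commute with $s$, so $\operatorname{tr}(sM(u,u))=0$. Computing $\mu(A)=\sum M_{ii}$ in an orthonormal basis containing $\alpha_s/\sqrt2$ gives $\operatorname{tr}(sM(\alpha_s,\alpha_s))=2\operatorname{tr}(s\mu(A))$. Hence
$$\sum_{i,j}\operatorname{tr}(\kappa_{ij}M_{ij})=\sum_s\operatorname{tr}(sM(\alpha_s,\alpha_s))=a\|2T\|^2 .$$
Together these equalities give $\sum\|M_{ij}-a\kappa_{ij}\|^2+\sum\|N_{ij}\|^2=0$. ∎

**Lemma 2.3.** *For $A\in\mathcal Y$, the operators $X_i,Y_i,X_i^*,Y_i^*$ and $\mathfrak S_n$ act irreducibly on $R$. The restrictions $b_1,b_2$ of $X_1,Y_1$ to $R^{\mathfrak S_{n-1}}$ and the vector $v=e/\sqrt{(n-1)!}$ satisfy (1). This defines a bijection $\mathcal Y/U\to\mathcal H_n$.*

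*Proof.* Consider the $U$-equivariant isometry $\rho(A)=A(1)/\sqrt2$ of $\mathcal N$. It satisfies
$$\rho(A)(\zeta)=\frac{1-\zeta}{\sqrt2}\,A\Big(\frac{1+\zeta}{1-\zeta}\Big).$$
By Lemma 2.2, it maps $\mathcal Y$ onto the set of tuples with parameter $1/2$ and $\mu=0$. Each tuple of parameter $1/2$ makes $R$ a simple $H_{0,1/2}$-module, by dimension. This proves the first claim.

It also shows that $U_{\mathbb C}$ acts freely on the closed set of tuples of parameter $1/2$, so its orbits there are closed. By the Kempf–Ness theorem, each of them meets $\mu^{-1}(0)$ in exactly one $U$-orbit. Thus $\rho$ induces a bijection $\mathcal Y/U\to\mathcal C_n$.

On $R^{\mathfrak S_{n-1}}$ one has $1+\kappa_{11}=vv^*$. The equality $M_{11}=\kappa_{11}$ therefore gives (1). The resulting map to $\mathcal H_n$, followed by (2), is the bijection just found. ∎

**Lemma 2.4.** *(i) Let $A\in\mathcal Y$, and let $\pi$ be the orthogonal projector onto a subspace stable under all $X_i,Y_i$. Then*
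$$\sum_{P\in\{X_i,Y_i\}}\|\pi P(1-\pi)\|^2=-2\operatorname{tr}(\pi T).$$

*(ii) Let $G\subset\mathfrak S_n$ be a Young subgroup and $T_G$ the sum of its transpositions. Let $A'$ and $A$ be tuples of operators on two unitary $G$-modules, both with $\mu=2T_G$. A $G$-equivariant map $h$ intertwining $A'$ with $A$ also intertwines their adjoints.*

*Proof.* For (i), sum the equalities $\operatorname{tr}(\pi[P^*,P])=-\|\pi P(1-\pi)\|^2$. For (ii), sum the equalities
$$\|hP'^*-P^*h\|^2-\|hP'-Ph\|^2=\operatorname{tr}(h^*h[P'^*,P'])-\operatorname{tr}(hh^*[P^*,P]).$$
The right-hand sides add up to zero because $h$ commutes with $T_G$. ∎

**Proposition 2.5.** *Each fiber of $\mathscr P^n$ has a unique $\mathfrak S_n$-invariant metric satisfying (3). These metrics vary smoothly, and their Chern connection is hyperholomorphic. It is invariant under $\mathrm U(2)$ and under translations of $\mathbb C^2$.*

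*Proof.* Let $\mathfrak M$ be the quotient by $U$ of the set of points of $\mathcal N$ with trivial stabilizer, $\mu_{\mathbb C}=0$ and $\mu=2T$. It is a hyperkähler manifold [HKLR]. The bundle $\mathscr R$ on $\mathfrak M$ associated with the $U$-module $R$ has a natural hyperholomorphic connection [GN]. For the structure $\mathbf I$, the endomorphisms $X_i,Y_i$ and the section $e$ of $\mathscr R$ are holomorphic. For $\mathbf J$, the same holds with $\rho(A)$ in place of $A$.

Put $M=\mathcal Y/U\subset\mathfrak M$. The bundle of simple modules defines a $\mathbf J$-holomorphic map $\mathcal C_n\to\mathfrak M$ with image $M$. Traces of words in the two matrices generate $\mathbb C[\mathcal C_n]$ and extend to $\mathbf J$-holomorphic functions on $\mathfrak M$, so this map is an embedding.

On the other hand, $M$ is the zero set of the $\mathbf I$-holomorphic sections $[X_i,X_j]$, $[X_i,Y_j]$, $[Y_i,Y_j]$. Its tangent spaces are $\mathbf I$-stable at the regular points of this analytic set, hence everywhere by continuity. Thus $M$ is a complex submanifold for both $\mathbf I$ and $\mathbf J$.

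The bijection $M\to\mathcal H_n$ of Lemma 2.3 is a $\mathbf J$-biholomorphism by construction. It is $\mathbf I$-holomorphic because $(b_1,b_2,v)$ is a holomorphic family of cyclic $\mathbb C[x,y]$-modules. We may therefore regard $\mathscr R$ as a hyperholomorphic bundle on $\mathcal H_n$.

It remains to identify $\mathscr R$ with $\mathscr P^n$. By Lemmas 2.3 and 2.4(ii), each operator $\sum_i f(X_i,Y_i)$ is a scalar. Evaluating on $e$ and using (1), we find that this scalar is
$$\operatorname{tr}\big(f(b_1,b_2)vv^*\big)=\operatorname{tr}f(b_1,b_2).$$
So the $S$-module $\mathscr R_{|I}$ is supported on the orbit $\sigma_n(I)$. Consider
$$\psi\colon S\otimes\mathcal O_{\mathcal H_n}\to\mathscr R,\qquad f\mapsto f(A)e.$$
If the $n$ points are distinct, then $\psi$ identifies $\mathscr R_{|I}$ with the ring of functions on this orbit, which is $\mathscr P^n_{|I}$.

Suppose that exactly two points coincide. Then $\mathscr R_{|I}$ is induced from a two-dimensional module over $S\rtimes\langle s\rangle$, for a transposition $s$. If the submodule generated by $e$ were proper, it would be induced from the trivial character of $\langle s\rangle$. The trace of $T$ on it would be positive, contradicting Lemma 2.4(i).

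Hence $\psi$ is surjective outside codimension two. There, $\mathscr R$ and $\mathscr P^n$ are locally free quotients of $S\otimes\mathcal O$ that agree generically, so they are equal. This isomorphism extends to $\mathcal H_n$ by Hartogs' theorem.

Uniqueness follows by applying Lemma 2.4(ii) to the identity map between two metrics, and then Lemma 2.3. Invariance follows from uniqueness. ∎

**Remark 2.6.** The space $M$ is Kronheimer's quotient [Kr], in the higher-dimensional form considered by Sardo Infirri [SI]. Lemma 2.2 is a matrix version of the Chern–Weil argument in Verbitsky's theorem on hyperholomorphic bundles [Ve]. The algebraic deformation of Procesi bundles to bundles of Cherednik modules is treated in [Lo].

## 3. The Holonomy Theorem

We use Haiman's factorization [Ha, Lemma 3.3.1], which is also the main tool in [BP]. If $I_1,\dots,I_q$ have disjoint supports and colengths $n_1,\dots,n_q$ with sum $n$, then
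$$\mathscr P^n_{|I_1\cap\dots\cap I_q}\simeq\operatorname{Ind}_{\mathfrak S_{n_1}\times\dots\times\mathfrak S_{n_q}}^{\mathfrak S_n}\big(\mathscr P^{n_1}_{|I_1}\boxtimes\dots\boxtimes\mathscr P^{n_q}_{|I_q}\big). \tag{4}$$
This holds in families. It is an equality of quotients of $S$, so it is compatible with further factorization.

In particular, (4) trivializes the pullback of $\mathscr P^n$ to $U_r$, with fiber $F_r$. The deck group $\Gamma_r$ acts on $F_r$ as in §1.2. Hence a $\Gamma_r$-invariant tensor $t\in F_r^{a,b}$ defines a section $\tilde t$ of $(\mathscr P^n)^{a,b}$ over $X_r^\circ$.

**Definition 3.1.** A tensor $t\in F_r^{a,b}$ is *admissible* if it is $\Gamma_r$-invariant and both $\tilde t$ and $\widetilde{t^*}$ extend holomorphically to $X_r$. Let $K_r\subset\mathrm U(F_r)$ be the subgroup fixing all admissible tensors, for all $a,b$.

The elements of $\mathfrak S_n$ are admissible tensors in $F_r^{1,1}$, so $K_r$ commutes with them.

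**Theorem 3.2.**

1. *The map $t\mapsto\tilde t$ is a bijection from the admissible tensors in $F_r^{a,b}$ to the parallel sections of $(\mathscr P^n)^{a,b}|_{X_r}$. It satisfies $|\tilde t|=|t|$ at every point.*
2. *For $I\in X_r$, an $\mathfrak S_n$-equivariant isometry $\mathscr P^n_{|I}\to F_r$ carries the closure of the holonomy group onto $K_r$. A tensor is admissible if and only if it is fixed by $K_r$.*
3. *For $r\ge2$, the group $K_r$ is the closed subgroup generated by $\Gamma_r$, $K_1$ and $C$.*

We prove this after four intermediate statements. The first describes the metric when clusters of points move apart.

**Lemma 3.3.** *For $1\le j\le q$, let $(J_{j,k})_k$ be a sequence in a compact subset of $\mathcal H_{n_j}$, and let $I_{j,k}$ be the translate of $J_{j,k}$ by $c_{j,k}\in\mathbb C^2$. Suppose that $|c_{i,k}-c_{j,k}|\to\infty$ for $i\ne j$. Then the isomorphisms (4) for $I_{1,k},\dots,I_{q,k}$, and their inverses, have operator norms tending to $1$.*

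*Proof.* We may pass to subsequences. Put $G=\prod\mathfrak S_{n_j}$, and let $c_k\in(\mathbb C^2)^n$ be the $G$-fixed point with entries $c_{j,k}$. Represent $\bigcap_jI_{j,k}$ by $A_k\in\mathcal Y$. The joint eigenvalues of $A_k$ stay within bounded distance of the points $wc_k$, for $w\in\mathfrak S_n/G$, and these points move apart.

Let $\Pi_k$ be the spectral projector for the eigenvalues near $c_k$, let $R_k$ be its image, and let $\pi_k$ be the orthogonal projector onto $R_k$. Then $R=\bigoplus_{w\in\mathfrak S_n/G}wR_k$, and (4) identifies $R_k$ with $\boxtimes_j\mathscr P^{n_j}_{|I_{j,k}}$.

We first show that this sum is asymptotically orthogonal. Triangularize the commuting tuple $A_k$ in an orthonormal basis that begins with a basis of $R_k$. By Lemma 2.4(i), applied to each step of the flag, the strictly upper triangular entries are bounded independently of $k$.

After passing to a subsequence, choose a linear form $\xi$ with $|\xi(c_k-wc_k)|\to\infty$ for all $w\notin G$. Compute $\Pi_k$ by integrating the resolvent of $\xi(A_k)$ over the circle about $\xi(c_k)$ whose radius $d_k$ is half the least of these numbers. On this circle, the resolvents of $\xi(A_k)$ and of its diagonal part differ by $O(d_k^{-2})$. Therefore $\Pi_k-\pi_k\to0$. Since $\Pi_kw\Pi_k=0$ for $w\notin G$, it follows that
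$$\pi_kw\pi_k\to0\quad(w\notin G),\qquad |\Pi_ke|^2\to|G|. \tag{5}$$

Next we determine the metric on $R_k$. As $R_k$ is the regular representation of $G$, (5) gives $\operatorname{tr}(\pi_kT)\to0$. By Lemma 2.4(i), $\pi_kA_k(1-\pi_k)\to0$.

Identify $R_k$ isometrically and equivariantly with $\mathbb CG$. The tuples $A_k^0=(A_k-c_k)|_{R_k}$ are bounded, so we may suppose that they converge to a tuple $A^0$. Compressing the equation $\mu(A_k)=2T$ to $R_k$ and using (5), we get $\mu(A^0)=2T_G$.

Let $A_k'$ be the external tensor product of solutions representing the $J_{j,k}$. By compactness we may suppose that $A'_k\to A'$. The isomorphism (4) is given by a $G$-equivariant map $h_k$ intertwining $A_k'$ with $A_k^0$. Let $h$ be a limit of the maps $h_k/\|h_k\|_{\rm op}$.

By Lemma 2.4(ii), $h^*h$ commutes with $A'$, with its adjoint and with $G$. These act irreducibly by Lemma 2.3, so $h$ is unitary. Finally, $h_k$ sends the unit of the ring $\boxtimes_j\mathscr P^{n_j}_{|J_{j,k}}$, of squared norm $|G|$, to $\Pi_ke$. Thus $\|h_k\|_{\rm op}\to1$ by (5), and $h_k\to h$. ∎

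**Lemma 3.4.** *Every parallel section $\varphi$ of $(\mathscr P^n)^{a,b}|_{X_r}$ equals $\tilde t$ for an admissible tensor $t$, and $|\varphi|=|t|$.*

*Proof.* The section is holomorphic, so it gives a holomorphic map $U_r\to F_r^{a,b}$. The complement of $U_r$ has codimension at least two, so this map extends to $(\mathbb C^2)^r$.

Fix $p\in U_r$. By Lemma 3.3, the metric at $I(zp)$ converges to that of $F_r$ as $|z|\to\infty$. Since $|\varphi|$ is constant, our map is bounded on the line $\mathbb Cp$, and therefore constant on it. It follows that the map is everywhere equal to its value $t$ at the origin.

The same argument applies to the parallel section $\varphi^*$. Letting $z\to\infty$ shows that its value is $t^*$, and that $|\varphi|=|t|$. ∎

We now describe $X_r$ locally. Given $r=r'+m_1+\dots+m_q$, put
$$Y=X_{r'}\times\mathcal H_{m_1}\times\dots\times\mathcal H_{m_q}.$$
Let $Y'\subset Y$ be the open set of $(I',I_1,\dots,I_q)$ for which $I'$ and all the $\gamma I_j$ have pairwise disjoint supports. Intersecting these ideals gives an étale map $u\colon Y'\to X_r$. By (4) and $\Gamma$-equivariance, $u^*\mathscr P^n$ is the restriction to $Y'$ of
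$$\mathscr Q=\operatorname{Ind}\Big(\mathscr P^{g+r'\ell}\boxtimes(\mathscr P^{m_1})^{\otimes\ell}\boxtimes\dots\boxtimes(\mathscr P^{m_q})^{\otimes\ell}\Big).$$

The bundle $\mathscr Q^{a,b}$ is an orthogonal sum of external products of tensor bundles on the factors of $Y$, and $F_r^{a,b}$ decomposes in the same way. Call $t$ *$Y$-admissible* if each of its components lies in the tensor product of the spaces of admissible tensors of the factors. For the factors $\mathcal H_{m_j}$, admissibility refers to the trivial group.

**Lemma 3.5.** *Let $t$ be $\Gamma_r$-invariant. The sections $u^*\tilde t$ and $u^*\widetilde{t^*}$ extend holomorphically to $Y'$ if and only if $t$ is $Y$-admissible.*

*Proof.* Sufficiency is clear. Conversely, the two sections are invariant under translations of each factor $\mathcal H_{m_j}$ separately. The translates of $Y'$ cover $Y$, so they extend to $Y$.

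Choose one factor, and expand a component of $t$ in orthonormal bases of the tensor spaces of the other factors. Restricting to a slice through a generic point of the other factors shows that every coefficient is admissible for the chosen factor. This holds for each factor, which proves the lemma. ∎

**Proposition 3.6.** *If $t$ is admissible, then $\tilde t$ is parallel.*

*Proof.* We use induction on $n$, for all $\Gamma$ at once. The cases $r=0$ and $n=1$ are trivial.

The component $X_r$ is a hyperkähler submanifold of $\mathcal H_n$. The curvature of any tensor bundle of $\mathscr P^n|_{X_r}$ is of type $(1,1)$ for all complex structures, so its contraction with the Kähler form vanishes. For a holomorphic section $\varphi$, the Bochner formula becomes
$$\Delta|\varphi|^2=2|\nabla\varphi|^2. \tag{6}$$
In particular, $|\tilde t|^2$ is subharmonic.

We claim that $|\tilde t(I_k)|\to|t|$ whenever the diameter of the support of $I_k\in X_r$ tends to infinity. Write $\sigma_n(I_k)=g[0]+\sum_{j,\gamma}[\gamma p_{j,k}]$. After passing to a subsequence, each difference of two of these points is bounded or tends to infinity. The points then fall into clusters of bounded diameter that move apart.

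If $\Gamma\neq1$, there is at most one bounded cluster, and $\Gamma$ permutes the others freely. The $\Gamma$-character of the bounded cluster places it in some $X_{r'}$ with $r'<r$. If $\Gamma=1$, there are at least two clusters, and we take $r'=0$. In both cases $I_k=u(y_k)$ for a product $Y$ as above, all of whose factors parametrize fewer than $n$ points.

By Lemma 3.5, $t$ is $Y$-admissible. By induction and Lemma 3.4, the corresponding section of $\mathscr Q^{a,b}$ has constant norm $|t|$. The Hilbert–Chow morphism is proper, so Lemma 3.3 applies to the clusters. This proves the claim.

If $\Gamma\ne1$, the claim says that $|\tilde t|\to|t|$ at infinity in $X_r$. If $\Gamma=1$, it says the same modulo translations, which preserve $|\tilde t|$. The maximum principle gives $|\tilde t|\le|t|$, and likewise $|\widetilde{t^*}|\le|t|$.

The pairing of $\tilde t$ with $\widetilde{t^*}$ is the constant $|t|^2$, so both inequalities are equalities. Now (6) gives $\nabla\tilde t=0$. ∎

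*Proof of Theorem 3.2.* Part (1) is Lemma 3.4 together with Proposition 3.6.

For (2), fix $p\in U_r$. Compose a parallel transport from $I$ to $I(kp)$ with the trivialization $\mathscr P^n_{|I(kp)}\simeq F_r$. By Lemma 3.3, a subsequence of these maps converges as $k\to\infty$ to an equivariant isometry. It sends $\tilde t(I)$ to $t$ for every admissible $t$. By (1), it therefore identifies the holonomy-invariant tensors with the admissible tensors. A compact subgroup of $\mathrm U(F_r)$ is the full stabilizer of its invariants in the spaces $F_r^{a,b}$. This proves (2).

For (3), consider first $\mathcal H_2$. Here $F_2=\mathbb C1\oplus\mathbb C\varepsilon$, where $\varepsilon$ is the sign function on $\mathfrak S_2$. The sign summand of $\mathscr P^2$ is generated by $(x_1-x_2)\varepsilon$ and $(y_1-y_2)\varepsilon$, so $\varepsilon^{\otimes2}$ has a simple pole along the exceptional divisor. Let the circle act on $1$ and $\varepsilon$ with weights $0$ and $1$. For an $\mathfrak S_2$-invariant tensor $t$, we conclude that
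$$\tilde t\text{ extends to }\mathcal H_2\iff\text{all weights of }t\text{ are}\le0. \tag{7}$$
The admissible tensors for $\mathcal H_2$ are thus those of weight zero.

The map $X_r\to(\mathbb C^2)^r/\Gamma_r$ is a symplectic resolution, and hence is semismall [Ka, Lemma 2.11]. Up to $\Gamma_r$, the strata of codimension two are given by $p_1=p_2$ and, if $\Gamma\ne1$, by $p_1=0$. The remaining singular strata have codimension at least four, so their preimages have codimension at least two. Consequently, the maps $u$ for
$$Y=X_1\times\mathcal H_1^{\,r-1}\qquad\text{and}\qquad Y=X_0\times\mathcal H_2\times\mathcal H_1^{\,r-2}$$
cover $X_r$ outside codimension two.

By Hartogs' theorem and Lemma 3.5, a $\Gamma_r$-invariant tensor is admissible if and only if it is $Y$-admissible for both products. By (2) and (7), this means that it is fixed by $K_1$ and by $C$. The two compact groups in (3) therefore have the same invariant tensors, so they are equal. ∎

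**Remark 3.7.** The group $\Gamma$ acts on $\mathscr P^n|_{X_r}$ by parallel endomorphisms. The isometry in Theorem 3.2(2) is therefore $(\mathfrak S_n\times\Gamma)$-equivariant for the action on $F_r$ coming from (4). Forgetting the holonomy gives back the reduction theorem of [BP]. Keeping it, we see that the decomposition of $\mathscr P^n|_{X_r}$ into irreducible hyperholomorphic bundles is the decomposition of $F_r$ under $K_r$.

**Example 3.8.** Let $\Gamma=\{\pm1\}$ and $g=0$, and label the letters by $\pm1,\dots,\pm r$. Then $X_1$ is the locus of centered ideals in $\mathcal H_2$, and $K_1$ is the circle of (7). Hence $K_r$ is the closed group generated by the circles with infinitesimal generators
$$\sqrt{-1}\,\big(1-(i\ \,{-i})\big),\qquad \sqrt{-1}\,\big(2-(i\ j)-({-i}\ \,{-j})\big)\quad(j\ne\pm i).$$

## 4. Consequences when $\Gamma$ is trivial

In this section $\Gamma=1$ and $n\ge3$. We write $F=\mathbb C\mathfrak S_n$ and $K=K_n$. Let $\mathfrak g\subset\mathbb C\mathfrak S_n$ be the Lie algebra generated by the transpositions.

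Marin's theorem [Ma, Théorème A] states that $\mathfrak g$ is reductive with center $\mathbb CT$, and that its action on the modules $V_\lambda$ gives an isomorphism
$$[\mathfrak g,\mathfrak g]\simeq\mathfrak{sl}(V_{(n-1,1)})\times\prod_{\{\lambda,\lambda'\},\ \lambda\ne\lambda'}\mathfrak{sl}(V_\lambda)\times\prod_{\lambda=\lambda'}\mathfrak{osp}(V_\lambda). \tag{8}$$
The products run over partitions that are not hooks. The module of the hook $(n-k,1^k)$ is $\Lambda^kV_{(n-1,1)}$, and $V_{\lambda'}$ is dual to $V_\lambda$.

**Corollary 4.1.** *The holonomy group of $\mathscr P^n$ is $K$. It is the compact connected group whose Lie algebra is generated by the elements $\sqrt{-1}(1-s)$, and*
$$\operatorname{Lie}(K)\otimes\mathbb C=[\mathfrak g,\mathfrak g]\oplus\mathbb C\Big(\tbinom n2-T\Big).$$
*Every $\mathscr P_\lambda$ has irreducible holonomy. If $\lambda$ is not a hook and $\lambda\ne\lambda'$, this holonomy is all of $\mathrm U(f^\lambda)$.*

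*Proof.* The circle $C$ contains a transposition. By Theorem 3.2, $K$ is therefore the closure of the connected group generated by the conjugates of $C$.

The complex Lie algebra generated by the $1-s$ has derived algebra $[\mathfrak g,\mathfrak g]$, and $s-T/\binom n2\in[\mathfrak g,\mathfrak g]$. This gives the displayed formula for it. Since $T$ has integer eigenvalues, the corresponding connected group is the product of a compact semisimple group and a circle. So it is already closed.

The variety $\mathcal H_n$ contains a dense open affine space, so it is simply connected. The holonomy group is thus a connected Lie subgroup, dense in $K$. Such a subgroup contains $[K,K]$, and it surjects onto the circle $K/[K,K]$. Hence it equals $K$.

The last two claims follow from (8), because $\binom n2-T$ acts on $V_\lambda$ by a nonzero scalar for $\lambda\ne(n)$. ∎

Every irreducible representation $W$ of $K$ occurs in some $F^{a,b}$. The projector onto $W$ is admissible. The associated section is algebraic on a dense open set and holomorphic everywhere, so it is algebraic. Its image is an algebraic vector bundle $\mathscr E_W$ on $\mathcal H_n$, equivariant for dilations of $\mathbb C^2$.

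**Corollary 4.2.** *The bundles $\mathscr E_W$, for $W$ irreducible, are indecomposable and pairwise non-isomorphic as algebraic vector bundles. A tensor product of bundles $\mathscr P_\lambda$ and their duals therefore splits into indecomposable bundles exactly as the corresponding $K$-module splits into irreducible modules.*

*Proof.* Pulling back to $U_n$ embeds $\operatorname{Hom}(\mathscr E_W,\mathscr E_{W'})$ in $(S\otimes\operatorname{Hom}(W,W'))^{\mathfrak S_n}$. So this space is nonnegatively graded. Its elements of degree zero are the sections $\tilde t$ that extend to $\mathcal H_n$.

For a transposition $s$, let $h_s$ be the self-adjoint operator on $\operatorname{Hom}(W,W')$ whose eigenvalues are the weights of the circle attached to $s$. By the local description of §3 and (7), if $\tilde t$ extends, then $t$ involves only eigenvalues $\le0$ of each $h_s$.

The sum $\sum_sh_s$ comes from the center of $\operatorname{Lie}(K)\otimes\mathbb C$, so it is a scalar $\delta(W,W')=-\delta(W',W)$. Thus a nonzero morphism of degree zero forces $\delta(W,W')\le0$. If equality holds, then $h_st=0$ for every $s$, and $t$ is $K$-equivariant.

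For $W=W'$ we have $\delta=0$. The degree zero part of $\operatorname{End}(\mathscr E_W)$ is then $\mathbb C$, by Schur's lemma. A nonnegatively graded algebra with this property has no idempotents other than $0$ and $1$, so $\mathscr E_W$ is indecomposable.

If $\mathscr E_W\simeq\mathscr E_{W'}$, the degree zero parts of an isomorphism and its inverse are mutually inverse. This forces $\delta(W,W')=0$, and hence $W\simeq W'$. ∎

Corollaries 4.1 and 4.2, together with (8), give the corollary of the introduction.

**Example 4.3.** Let $\lambda\neq\lambda'$ not be a hook. Every nonzero Schur functor of $\mathscr P_\lambda$ is indecomposable. In particular, the indecomposable summands of $\mathscr P_\lambda^{\otimes2}$ are $\operatorname{Sym}^2\mathscr P_\lambda$ and $\Lambda^2\mathscr P_\lambda$, however many constituents the Kronecker square $V_\lambda^{\otimes2}$ has.

**Remark 4.4.** The standard isomorphisms $\mathscr P_{(n-k,1^k)}\simeq\Lambda^k\mathscr P_{(n-1,1)}$ and $\mathscr P_{\lambda'}\simeq\mathscr P_\lambda^*\otimes\mathcal O(1)$ can be read off from the action of the elements $1-s$. The second is Haiman's Gorenstein pairing [Ha]. By (8), these two families of relations and the determinants account for the whole holonomy algebra.
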